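\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introzero}{Theorem~\ref{thm:zero}}
\newtheorem*{introtame}{Theorem~\ref{thm:tame}}
\newtheorem*{introlower}{Theorem~\ref{thm:lower}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dpf}{\mathrm{D}_{\mathrm{pf}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Ddg}{\mathrm{D}^{\mathrm{dg}}_{\mathrm{pf}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
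\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Geometricity in optimal dimension]{Geometricity in optimal dimension\\ for derived categories of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14A20, 14E05}
\keywords{Derived category, Algebraic stack, Root construction, Admissible subcategory, Geometric dg category}

\begin{document}

\begin{abstract}
We show that the derived category of a smooth, proper orbifold of dimension $n$ over a field of characteristic zero is an admissible subcategory of the derived category of an iterated blowup of $\bP^{n+2}$. For every $n\geq 1$ there is an orbifold for which no smooth, projective variety of smaller dimension will do. For an arbitrary smooth, proper Deligne--Mumford stack we obtain the bound $n+d+1$, where $d$ is the largest Schur index at the generic point. The bound $n+2$ also holds for tame orbifolds with projective coarse space over any field, and for all smooth, proper, tame orbifolds of dimension at most three over a perfect field.
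\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic way of studying a dg category is to place it inside the derived category of a variety. Following Orlov \cite{Orl16}, a dg category is called \emph{geometric} if it enhances an admissible subcategory of $\Dpf(Y)$, with the induced enhancement, for some smooth, projective scheme $Y$. Here $\Dpf$ denotes the derived category of perfect complexes. We write $\Ddg$ for its standard enhancement. If $X$ is an algebraic stack and $\Ddg(X)$ is realized in this way, we call $Y$ a \emph{host} for $X$.

Bergh, Lunts and Schn\"urer proved that smooth, proper Deligne--Mumford stacks in characteristic zero have hosts, and that so do smooth, projective, tame stacks over any field \cite[Theorems~6.4 and~6.6]{BLS16}. Their proof cuts the derived category of an iterated root stack into semiorthogonal pieces and reassembles them with Orlov's gluing theorem. Each gluing enlarges the ambient variety, and the number of pieces grows with the stabilizers. Hence the argument does not bound the dimension of the host in terms of the dimension of $X$, even for orbifold curves.

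In this article we find the best possible such bound for orbifolds. For stacks with generic stabilizers one more invariant enters. The \emph{index} of $X$ is the largest Schur index of the endomorphism algebra of a simple sheaf on the generic gerbe of $X$ (see Definition~\ref{def:index}). It equals one if $X$ is an orbifold, that is, if the generic stabilizer is trivial.

\begin{introzero}
Let $X$ be a connected, smooth, proper Deligne--Mumford stack of dimension $n$ and index $d$ over a field of characteristic zero. Then $X$ has a host which is obtained from $\bP^{n+d+1}$ by blowups in smooth centers. In particular, an orbifold of dimension $n$ has a rational host of dimension $n+2$.
\end{introzero}

For a variety $X$ this is a familiar observation: one blows up a smooth model of $X$ lying in codimension two in a rational variety. The theorem says that stabilizers of any size can be accommodated in the same two extra dimensions. The statement is about the category as a whole. In this respect it differs from categorical representability in the sense of Bernardara and Bolognesi \cite{BB12}, where each semiorthogonal piece is embedded separately.

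If we do not ask for a rational host, the construction works in every characteristic.

\begin{introtame}
Let $X$ be a connected, smooth, proper, tame stack of dimension $n$ and index one over a field $k$. Assume that the coarse space $X_\cs$ is projective, or that $k$ is perfect and $n\leq 3$. Then $X$ has a host of dimension $n+2$. If $X$ is an orbifold, the host can be chosen birational to $X_\cs\times\bP^2$.
\end{introtame}

For instance, let $G$ be a finite group of order invertible in $k$ which acts faithfully on a smooth, projective variety $U$. Then the bounded derived category of $G$-equivariant coherent sheaves on $U$ is admissible in the derived category of a smooth, projective model of $U/G\times\bP^2$. Projective tame stacks of higher index are treated in Remark~\ref{rem:higher}.

Our last theorem shows that the bound for orbifolds cannot be improved in any positive dimension, and that the index cannot be removed from Theorem~\ref{thm:zero}. It applies to all hosts, rational or not.

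\begin{introlower}
Let $k$ be a field of characteristic zero and let $n\geq1$. Let $d$ be either $1$ or a prime such that $k$ has a central division algebra of degree $d$. Then there is a connected, smooth, projective Deligne--Mumford stack $X$ over $k$ of dimension $n$ and index $d$ such that every host $Y$ for $X$ satisfies
\begin{enumerate}
\item $\dim Y\geq n+d+1$ if $d=1$ or $n=1$;
\item $\dim Y\geq n+d$ if $d$ is odd.
\end{enumerate}
\end{introlower}

The case $n=d=1$ follows from work of Belmans and Raedschelders \cite{BeRa17}. They showed that the antisymmetrized Euler form of a surface has rank at most two, so that the quiver $A_4$ does not embed into a surface. Our proof carries their obstruction over to the transcendental part of the cohomology and to twisted sheaves.

Some questions are not settled here. For $d>1$ we determine the optimal bound only when $n=1$ and $d$ is prime. We do not know whether the dependence on $d$ is needed over an algebraically closed field. Finally, the question in \cite{BLS16} whether smooth, proper, non-projective schemes in positive characteristic have hosts is answered only in the range of Theorem~\ref{thm:tame}, where resolution of singularities is available.

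\subsection{Outline}
As in \cite{BLS16}, we start from the destackification theorem of Bergh and Rydh \cite{Ber17,BeRy19}, which reduces the problem for orbifolds to root stacks along simple normal crossings divisors. From there on we replace the gluing theorem by two constructions.

In Section~\ref{sec:separation} we pass to a root stack along a \emph{smooth} divisor without changing the dimension. This is modelled on the fact that a klt pair has a log resolution on which the positive part of the boundary has disjoint components \cite[Proposition~2.36]{KM98}. Each step is an instance of Kawamata's toroidal embeddings of derived categories \cite{Kaw05}.

In Section~\ref{sec:roots} we embed an $r$-th root stack along a smooth divisor into a tower of $r$ blowups. This costs two dimensions, whatever the value of $r$. In Section~\ref{sec:geometry} we remove generic stabilizers and prove the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}. Notation and standard facts are collected in Section~\ref{sec:prelim}.

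\section{Preliminaries}\label{sec:prelim}
This section sets up the language used for comparing the derived categories of two stacks.

\subsection{Conventions for algebraic stacks}
We work over a field $k$. Tameness is meant in the sense of \cite{AOV08}. An \emph{orbifold} is a smooth, proper, tame stack of pure dimension which has a dense open substack that is an algebraic space. Orbifolds, hosts and smooth divisors need not be connected, and divisors may be empty. We abbreviate simple normal crossings to snc.

The $r$-th root stack of $Z$ along a smooth divisor $D$ is denoted by $\pi\colon Z_{r^{-1}D}\to Z$. It carries a smooth divisor $\cD$ with $r\cD=\pi^*D$. The functor $\pi_*$ is exact, and
\begin{equation}\label{eq:floor}
\pi_*\cO(a\cD)=\cO_Z(\lfloor a/r\rfloor D),\qquad a\in\bZ .
\end{equation}
A \emph{smooth stacky blowup} is a blowup in a smooth center or a root stack along a smooth divisor. See \cite[Section~3]{BLS16} for root stacks and iterated root stacks.

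\subsection{Derived categories and integral functors}
Pullbacks, pushforwards, tensor products and $\sHom$ of complexes are derived. Let $X$ be a smooth, proper, tame stack. Then $\Dpf(X)$ consists of the complexes with bounded coherent cohomology. These are the compact objects of $\Dqc(X)$, and they generate it. Pushforward along a morphism of such stacks preserves perfect complexes and satisfies flat base change and the projection formula. See \cite{HR17} and \cite[Section~2, Appendix~A]{BLS16}.

\begin{definition}
Let $X$ and $Y$ be smooth, proper, tame stacks. We write $X\preceq Y$ if there is a kernel $\cK\in\Dpf(X\times Y)$ such that the functor
\[
\Phi=p_{Y*}(\cK\otimes p_X^*(-))\colon \Dpf(X)\to\Dpf(Y)
\]
is fully faithful.
\end{definition}

This relation is transitive. If $Y\to X$ is a smooth stacky blowup or a projective bundle, then pullback is fully faithful \cite[Lemma~4.4, Example~4.6]{BLS16}, so $X\preceq Y$.

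\begin{lemma}\label{lem:host}
If $X\preceq Y$ and $Y$ is a smooth, projective scheme, then $Y$ is a host for~$X$.
\end{lemma}
\begin{proof}
The functor $\Phi$ lifts to the enhancements by \cite[Example~5.12]{BLS16}. Duality for the smooth, projective morphism $p_X$ shows that $\Phi$ has a left adjoint, with kernel $\cK^\vee\otimes\omega_Y[\dim Y]$. So its essential image is left admissible in $\Dpf(Y)$, and therefore admissible \cite[Corollary~5.21]{BLS16}.
\end{proof}

\subsection{Linear functors}
Let $f\colon X\to S$ be a morphism of smooth, proper, tame stacks. For $F,G\in\Dpf(X)$ put
\[
\cH_S(F,G)=f_*\sHom(F,G).
\]
This complex represents the functor $A\mapsto\Hom(f^*A\otimes F,G)$ on $\Dqc(S)$. We say that perfect complexes $Q_i$ \emph{generate over $S$} if the objects $f^*A\otimes Q_i$, with $A\in\Dpf(S)$, generate $\Dpf(X)$ as a thick subcategory.

Suppose that $Y$ also maps to $S$ and that the kernel of $\Phi$ is pushed forward from $X\times_SY$. By the projection formula, $\Phi$ commutes with tensoring by objects of $\Dqc(S)$. Hence it induces morphisms
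\begin{equation}\label{eq:relhom}
\cH_S(F,G)\to\cH_S(\Phi F,\Phi G),
\end{equation}
whose formation commutes with flat base change on $S$.

\begin{lemma}\label{lem:linear}
Assume that the $Q_i$ generate over $S$ and that \eqref{eq:relhom} is an isomorphism for all pairs $(Q_i,Q_j)$. Then $\Phi$ is fully faithful.
\end{lemma}
\begin{proof}
We have $\Hom(f^*A\otimes Q_i,f^*B\otimes Q_j)=\Hom(A\otimes B^\vee,\cH_S(Q_i,Q_j))$, and likewise on $Y$. So $\Phi$ is fully faithful on a class of generators which is closed under shifts.
\end{proof}

\section{Separation of root constructions}\label{sec:separation}
In this section we replace a root stack along an snc divisor by a root stack along a smooth divisor. We merge the components two at a time, so only toric surfaces are needed.

\subsection{Toric modifications}
Let $S$ be a smooth, proper, tame stack with an snc divisor $(D_1,D_2)$. The divisor corresponds to a smooth morphism $S\to[\bA^2/\Gm^2]$.

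By a \emph{fan} we mean a sequence $b=(b_0,\dots,b_s)$ of non-zero vectors in $\bZ_{\geq0}^2$ which lie on distinct rays and are ordered counterclockwise, with $b_0\in\bZ e_1$ and $b_s\in\bZ e_2$. The vectors need not be primitive. Let $U_s\subset\bA^{s+1}=\Spec k[y_0,\dots,y_s]$ be the open subset where the set of indices of the vanishing coordinates is contained in some $\{j-1,j\}$. The monomials $\prod_jy_j^{b_{j,1}}$ and $\prod_jy_j^{b_{j,2}}$ define a morphism $[U_s/\Gm^{s+1}]\to[\bA^2/\Gm^2]$, and we put
\[
S_b=S\times_{[\bA^2/\Gm^2]}[U_s/\Gm^{s+1}].
\]
Smooth locally on $S$, this is a pullback of the toric stack over $\bA^2$ given by $b$, as in \cite{BCS05}. That stack is proper over $\bA^2$ and is covered by quotients of $\bA^2$ by finite diagonalizable group schemes. Hence $S_b$ is smooth, proper and tame. It carries the snc divisor with components $E_j=\{y_j=0\}$, and $E_i\cap E_j$ is empty if $|i-j|>1$.

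We have $S_{(e_1,e_2)}=S$. The following two descriptions are read off from the definition.
\begin{enumerate}
\item Multiplying $b_j$ by $N$ gives the $N$-th root stack along $E_j$.
\item Inserting $ab_{j-1}+a'b_j$ between $b_{j-1}$ and $b_j$, for positive integers $a$ and $a'$, gives the weighted blowup along $E_{j-1}\cap E_j$. Smooth locally on the target, it is a pullback of
\begin{equation}\label{eq:weighted}
[((\bA^2\smallsetminus0)\times\bA^1)/\Gm]\to\bA^2,\qquad (u,v,y)\mapsto(uy^a,vy^{a'}),
\end{equation}
where $u,v,y$ have weights $a,a',-1$. For $a=a'=1$ it is the usual blowup.
\end{enumerate}
The line bundles $\cO(\sum c_jE_j)$ generate over $S$. Indeed, the morphism $S_b\to S\times\mathrm{B}\Gm^{s+1}$ is quasi-affine, so its pushforward is conservative and compact generators pull back to compact generators.

In characteristic zero, the next lemma is essentially a case of \cite[Theorem~4.2(2)]{Kaw05}. We give a short proof which is valid over any field.

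\begin{lemma}\label{lem:remove}
Let $b$ be a fan and let $b'$ be obtained from it by deleting $b_j$, where $0<j<s$. Write $Nb_j=ab_{j-1}+a'b_{j+1}$ with positive integers $N,a,a'$. If $a+a'\geq N$, then $S_{b'}\preceq S_b$.
\end{lemma}
\begin{proof}
Let $b''$ be obtained from $b$ by multiplying $b_j$ by $N$. We have a weighted blowup $p\colon S_{b''}\to S_{b'}$ and an $N$-th root stack $q\colon S_{b''}\to S_b$. Let $E$ be the $j$-th divisor on $S_{b''}$. We claim that
\begin{equation}\label{eq:vanishing}
\cO\to p_*\cO(cE)\quad\text{is an isomorphism for } 0\leq c<a+a'.
\end{equation}
In the model \eqref{eq:weighted}, the complex $p_*\cO(cE)$ is the part of weight $-c$ of the cohomology of $(\bA^2\smallsetminus0)\times\bA^1$. In degree zero this is $y^ck[uy^a,vy^{a'}]$. The only other cohomology is in degree one. It is spanned by the monomials $u^{-i}v^{-i'}y^l$ with $i,i'\geq1$ and $l\geq0$, which have weight at most $-a-a'$. This proves the claim.

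We show that $\Phi=q_*p^*$ is fully faithful. Let $F$ be the tensor product of a line bundle $\cO(\sum c_iE_i)$ on $S_{b'}$ with a perfect complex pulled back from $S$. By \eqref{eq:floor} and the projection formula, the counit $q^*q_*p^*F\to p^*F$ is the natural morphism $p^*F(-cE)\to p^*F$ for some $0\leq c<N$. For any perfect complex $G$ on $S_{b'}$ we get
\[
\Hom(\Phi F,\Phi G)=\Hom(p^*F(-cE),p^*G)=\Hom(F,G\otimes p_*\cO(cE)).
\]
The map from $\Hom(F,G)$ to this group is induced by \eqref{eq:vanishing}, so it is bijective. The lemma follows since the objects $F$ generate.
\end{proof}

\subsection{Merging the components}

\begin{proposition}\label{prop:separation}
Let $Z$ be a smooth, proper algebraic space with an snc divisor $(D_1,\dots,D_m)$, and let $\cZ$ be the iterated root stack of order $r$ along each $D_i$. Then there are a composition $Z'\to Z$ of blowups in smooth centers and a smooth divisor $D'\subset Z'$ such that $\cZ\preceq Z'_{r^{-1}D'}$.
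\end{proposition}
\begin{proof}
We use induction on $m$, the case $m\leq1$ being trivial. Let $S$ be the iterated $r$-th root stack of $Z$ along $D_3,\dots,D_m$, equipped with the pullback of $(D_1,D_2)$. Then $\cZ=S_{(re_1,re_2)}$. Write $|v|$ for the sum of the coordinates of a vector $v$.

Start with the fan $(e_1,e_2)$. Between any two neighbors insert their sum, and repeat this for a total of $r$ rounds. Call the result $b^\circ$. The vectors inserted in round $i$ satisfy $|v|>i$, and those from the last round are exactly the ones with odd index. Let $b$ be obtained from $b^\circ$ by multiplying each vector with even index by $r$. Then $b$ begins with $re_1$, ends with $re_2$, and satisfies $|b_j|\geq r$ for all $j$.

Consider any fan with these three properties and more than two members. Choose an interior vector $b_j$ with $|b_j|$ maximal. With the notation of Lemma~\ref{lem:remove},
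\[
N|b_j|=a|b_{j-1}|+a'|b_{j+1}|\leq(a+a')|b_j|.
\]
So the lemma allows us to delete $b_j$, and the three properties persist. Deleting all interior vectors in this way, we obtain $\cZ\preceq S_b$.

The space $Z_{b^\circ}$ is obtained from $Z$ by blowups in smooth centers. Its divisors $E_j$, together with the pullbacks of $D_3,\dots,D_m$, form an snc divisor. Indeed, the corresponding morphism to $[U_s/\Gm^{s+1}]\times[\bA^{m-2}/\Gm^{m-2}]$ is a base change of the smooth morphism $Z\to[\bA^m/\Gm^m]$. The $E_j$ with $j$ even are pairwise disjoint, so their sum $D_{12}$ is smooth. Thus $S_b$ is the iterated $r$-th root stack of $Z_{b^\circ}$ along the snc divisor $(D_{12},D_3,\dots,D_m)$. This has $m-1$ components, and the induction hypothesis applies.
\end{proof}

\section{Embeddings for root stacks}\label{sec:roots}
The derived category of $Z_{r^{-1}D}$ has a semiorthogonal decomposition into $\Dpf(Z)$ and $r-1$ copies of $\Dpf(D)$; see \cite{IU15} and \cite[Theorem~4.7]{BLS16}. In this section we record how these pieces are glued in terms of a chain of closed substacks. We then find such a chain in a tower of blowups.

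\subsection{Chains}
Let $S$ be a smooth, proper algebraic space, let $Z\subset S$ be a smooth closed subspace, and let $D\subset Z$ be a smooth divisor. Fix $r\geq1$. Put $Z_0=Z$ and $Z_j=D$ for $0<j<r$.

\begin{definition}
Let $f\colon Y\to S$ be a morphism from a smooth, proper, tame stack. An \emph{$r$-chain over $(Z,D)$} is a sequence of closed substacks $F_0\supset F_1\supset\dots\supset F_{r-1}$ of $Y$ with $F_j\subset f^{-1}(Z_j)$ such that the following holds.
\begin{enumerate}
\item If $i>j$, then $\cH_S(\cO_{F_i},\cO_{F_j})=0$.
\item If $i\leq j$, then the morphism $\cO_S\to\cH_S(\cO_{F_i},\cO_{F_j})$ given by the restriction map $\cO_{F_i}\to\cO_{F_j}$ identifies its target with the quotient $\cO_{Z_j}$ of $\cO_S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:standard}
On $\cZ=Z_{r^{-1}D}$, the substacks $\cZ\supset(r-1)\cD\supset\dots\supset\cD$ form an $r$-chain over $(Z,D)$. Their structure sheaves generate over $S$.
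\end{lemma}
\begin{proof}
The structure sheaves are $Q_0=\cO$ and $Q_j=\cO/\cO((j-r)\cD)$ for $j>0$. By \eqref{eq:floor} we have $\pi_*Q_j=\cO_{Z_j}$, which settles the case $i=0$. For $i>0$, use the triangle
\[
\sHom(Q_i,Q_j)\to Q_j\to Q_j((r-i)\cD).
\]
If $j=0$, then $\pi_*$ takes the second morphism to the identity of $\cO_Z$. If $j>0$, then
\[
\pi_*\bigl(Q_j((r-i)\cD)\bigr)=\cO_Z/\cO_Z(\lfloor(j-i)/r\rfloor D).
\]
This is zero for $i\leq j$. For $i>j$ it is $\cO_D$, and $\pi_*$ takes the second morphism to the identity. So we have an $r$-chain.

The line bundles $\cO(a\cD)$ with $-r<a\leq0$ generate over $Z$, by the argument given before Lemma~\ref{lem:remove}. Hence so do the $Q_j$. Since $Z\to S$ is affine, $\cO_Z$ generates over $S$, and the last statement follows.
\end{proof}

\begin{proposition}\label{prop:chain}
If $Y$ carries an $r$-chain over $(Z,D)$, then $Z_{r^{-1}D}\preceq Y$.
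\end{proposition}
\begin{proof}
Let $g\colon F_0\to Z$ be induced by $f$. The stack $\cZ\times_ZF_0$ is the quotient by $\Gm$ of the relative spectrum of the graded algebra $\bigoplus_{a\in\bZ}g^*\cO_Z(\lfloor a/r\rfloor D)$. Hence a coherent sheaf $M$ on it is the same as a parabolic sheaf on $F_0$ (cf.\ \cite{BV12}). This is a sequence of coherent sheaves and maps
\[
\cdots\to M_a\to M_{a+1}\to\cdots
\]
with compatible isomorphisms $M_{a+r}\cong M_a\otimes g^*\cO_Z(D)$, such that any $r$ consecutive maps compose to multiplication by the canonical section of $\cO_Z(D)$. Here $M_a$ is the pushforward of $M(a\cD)$ to $F_0$.

Let $I_j\subset\cO_{F_0}$ be the ideal of $F_j$. Since $F_1\subset g^{-1}(D)$, the canonical map from $g^*\cO_Z(-D)$ to $\cO_{F_0}$ factors as
\[
g^*\cO_Z(-D)\to I_1\subset I_2\subset\dots\subset I_{r-1}\subset\cO_{F_0}.
\]
Place this sequence in degrees $-r,\dots,0$ and extend it periodically. We obtain a coherent sheaf $M$ on the closed substack $\cZ\times_ZF_0$ of $\cZ\times_SY$. Let $\Phi$ be the functor with kernel $M$.

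By construction, $\Phi$ takes the inclusion $\cO((j-r)\cD)\subset\cO$ to the inclusion $I_j\subset\cO_{F_0}$. Therefore $\Phi(Q_j)=\cO_{F_j}$, and $\Phi$ takes the restriction map $Q_0\to Q_j$ to the restriction map. As $\cO_{F_0}\to\cO_{F_i}$ is surjective, the same is true for $Q_i\to Q_j$ whenever $i\leq j$. For such $i$ and $j$, the morphism
\[
\cH_S(Q_i,Q_j)\to\cH_S(\cO_{F_i},\cO_{F_j})
\]
is thus an endomorphism of $\cO_{Z_j}$ which preserves the section $1$, so it is an isomorphism. For $i>j$ both sides vanish. We conclude by Lemmas~\ref{lem:linear} and~\ref{lem:standard}.
\end{proof}

\begin{corollary}\label{cor:birational}
Assume that $k$ is perfect. Let $g\colon Z'\to Z$ be a birational morphism from a smooth, projective scheme such that the strict transform $D'$ of $D$ is smooth. Then $Z_{r^{-1}D}\preceq Z'_{r^{-1}D'}$.
\end{corollary}
\begin{proof}
Under a proper birational morphism of smooth varieties over a perfect field, the derived pushforward of the structure sheaf is the structure sheaf \cite{Hir64,CR11}. Applying this \'etale locally on $Z$ gives $g_*\cO_{Z'}=\cO_Z$ and $g_*\cO_{D'}=\cO_D$. Hence the chain over $(Z',D')$ from Lemma~\ref{lem:standard} is also a chain over $(Z,D)$, with $S=Z$.
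\end{proof}

\subsection{A tower of blowups}

\begin{theorem}\label{thm:tower}
Let $P$ be a smooth, projective scheme, let $Z\subset P$ be a smooth closed subscheme of pure codimension two, and let $D\subset Z$ be a smooth divisor. Assume that each connected component of $D$ is a connected component of $H\cap Z$ for some smooth divisor $H\subset P$ transversal to $Z$. Then for every $r\geq1$ there is a composition $Y\to P$ of $r$ blowups in smooth centers such that $Z_{r^{-1}D}\preceq Y$.
\end{theorem}
\begin{proof}
Let $Y_0$ be the blowup of $P$ in $Z$, with exceptional divisor $F_0$. All further centers will lie over $D$, and being an $r$-chain is a local condition on $P$. Since the components of $D$ are disjoint, we may describe the centers over a neighborhood of one component at a time. So assume that $D=H\cap Z$.

The strict transform $H_0$ of $H$ is the blowup of $H$ in $D$. It meets $F_0$ transversally in its exceptional divisor $W_0$. Thus $W_0\to D$ is a $\bP^1$-bundle, and the line bundle
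\[
L=\cO_{H_0}(W_0)|_{W_0}
\]
has degree $-1$ on its fibers.

For $0<j<r$, let $Y_j$ be the blowup of $Y_{j-1}$ in $W_{j-1}$. Let $F_j$ be the exceptional divisor, let $H_j$ be the strict transform of $H_{j-1}$, and put $W_j=F_j\cap H_j$. Since $W_{j-1}$ is a smooth divisor on $H_{j-1}$, the projection is an isomorphism of pairs $(H_j,W_j)\to(H_{j-1},W_{j-1})$. In particular, every $W_j$ is smooth of codimension two and is identified with $W_0$.

We use the symbol $F_i$ also for the total transforms of $F_i$. Since $W_{j-1}\subset F_{j-1}$, these form a decreasing sequence $F_0\supset\dots\supset F_{r-1}$ of Cartier divisors on $Y=Y_{r-1}$, and $F_j$ lies scheme-theoretically over $Z_j$. For $i\leq j$, the divisor $F_i$ cuts out $W_j$ on $H_j$, so
\begin{equation}\label{eq:L}
\cO(F_i)|_{W_j}\cong L .
\end{equation}
We check that $(F_j)$ is an $r$-chain over $(Z,D)$. By the projection formula, the complex $\cH_P(\cO_{F_i},\cO_{F_j})$ may be computed on $Y_{\max(i,j)}$.

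Let $i>j$. On $Y_i$ we have $\sHom(\cO_{F_i},\cO_{F_j})=\cO_{F_i}(F_i)[-1]\otimes\cO_{F_j}$. The second factor is pulled back from $Y_{i-1}$, and the first factor has zero pushforward to $Y_{i-1}$. Hence $\cH_P(\cO_{F_i},\cO_{F_j})=0$.

Let $i\leq j$. On $Y_j$ we have the triangle
\[
\sHom(\cO_{F_i},\cO_{F_j})\to\cO_{F_j}\to\cO_{F_j}(F_i).
\]
The last term has zero pushforward to $P$. For $i=j$, this holds because it has degree $-1$ on the fibers of the $\bP^1$-bundle $F_j$ over the center. For $i<j$, its pushforward to $W_{j-1}$ is $L$ by \eqref{eq:L}, and $L$ has zero pushforward to $D$. The middle term pushes forward to $\cO_{Z_j}$, since $F_j\to Z_j$ is a composition of $\bP^1$-bundles. Hence $\cH_P(\cO_{F_i},\cO_{F_j})=\cO_{Z_j}$, with the restriction map corresponding to $1$.

The theorem now follows from Proposition~\ref{prop:chain}.
\end{proof}

\begin{corollary}\label{cor:product}
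Let $Z$ be a smooth, projective scheme and $D\subset Z$ a smooth divisor. Then $Z_{r^{-1}D}\preceq Y$, where $Y$ is obtained from $Z\times\bP^2$ by $r$ blowups in smooth centers.
\end{corollary}
\begin{proof}
Embed $Z$ in $P=Z\times\bP^2$ by means of a rational point of $\bP^2$, and take $H=D\times\bP^2$.
\end{proof}

\begin{corollary}\label{cor:rational}
Assume that $k$ has characteristic zero. Let $Z$ be a smooth, proper algebraic space of pure dimension $n$ and $D\subset Z$ a smooth divisor. Then $Z_{r^{-1}D}\preceq Y$, where $Y$ is obtained from $\bP^{n+2}$ by blowups in smooth centers.
\end{corollary}
\begin{proof}
Each component of $Z$ is birational to a hypersurface in $\bP^{n+1}$. Placing these hypersurfaces in distinct positions in $\bP^{n+2}$ gives a reduced closed subscheme $\overline Z\subset\bP^{n+2}$ which is birational to $Z$. The rational map from $\overline Z$ to $Z$ becomes a morphism after blowing up a nowhere dense closed subscheme of $\overline Z$ \cite[\S5.7]{RG71}. Let $J\subset\cO_{\bP^{n+2}}$ be the ideal of this subscheme. Each component of $D$ defines a valuation, whose center is nowhere dense in $\overline Z$. Choose a hypersurface $G\subset\bP^{n+2}$ which contains these centers but no component of $\overline Z$.

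We apply Hironaka's theorems \cite{Hir64,BM97}. First we principalize the ideal $J\cdot\cO(-G)$, so that its zero locus pulls back to an snc divisor. Then we take an embedded resolution of the strict transform of $\overline Z$ with this divisor as boundary. The result is a composition $P\to\bP^{n+2}$ of blowups in smooth centers with the following properties. The strict transform $Z'$ of $\overline Z$ is smooth and maps birationally to $Z$. The inverse image of $G$ is supported on an snc divisor $E$, which has normal crossings with $Z'$ and contains no component of $Z'$.

The strict transform in $Z'$ of a component of $D$ is a prime divisor lying over $G$. So it is contained in a component $H$ of $E$. As $H$ is transversal to $Z'$, this prime divisor is a connected component of the smooth divisor $H\cap Z'$. The strict transforms of distinct components of $D$ are disjoint. Therefore the strict transform $D'$ of $D$ is smooth, and $(P,Z',D')$ satisfies the hypothesis of Theorem~\ref{thm:tower}. Together with Corollary~\ref{cor:birational}, this gives $Z_{r^{-1}D}\preceq Z'_{r^{-1}D'}\preceq Y$.
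\end{proof}

\section{Geometricity in bounded dimension for algebraic stacks}\label{sec:geometry}
We now reduce the main theorems to the case treated in the previous section. The starting point is the following result of Bergh and Rydh.

\begin{theorem}[{Destackification \cite[Theorem~B and the subsequent remarks]{BeRy19}}]\label{thm:destack}
Let $X$ be a smooth, proper, tame stack over $k$. Then there is a composition $X'\to X$ of smooth stacky blowups such that $X'_\cs$ is smooth and $X'$ is a gerbe over an iterated root stack of $X'_\cs$ along an snc divisor. The morphism $X'_\cs\to X_\cs$ is projective.
\end{theorem}

If $X$ is an orbifold, then the gerbe in this theorem is an isomorphism.

\begin{proposition}\label{prop:orbifold}
Let $X$ be an orbifold. Then there are a projective birational morphism $Z\to X_\cs$ with $Z$ smooth, a smooth divisor $D\subset Z$ and an integer $r\geq1$ such that $X\preceq Z_{r^{-1}D}$.
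\end{proposition}
\begin{proof}
By Theorem~\ref{thm:destack}, we may assume that $X$ is an iterated root stack of a smooth algebraic space along an snc divisor. After taking further roots, all components are rooted to the same order $r$. Now apply Proposition~\ref{prop:separation}.
\end{proof}

\subsection{Generic stabilizers}

\begin{definition}\label{def:index}
Let $X$ be a connected, smooth, proper, tame stack, and let $\Gamma$ be the stabilizer of a geometric generic point. A coherent sheaf on $X$ has \emph{type $d$} if every irreducible representation of $\Gamma$ occurs in its fiber at this point at least once and at most $d$ times. The \emph{index} of $X$ is the least $d$ for which such a sheaf exists.
\end{definition}

Coherent sheaves on the generic gerbe form a semisimple category, and they extend to $X$. Consider a simple one whose endomorphism algebra has Schur index $e$. Its geometric fiber is a sum of distinct irreducible representations, each taken $e$ times. This gives the description of the index used in the introduction. By Tsen's theorem, the index is one whenever $k$ is algebraically closed and $\dim X\leq1$.

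Suppose that $\rho\colon X\to\overline X$ is a gerbe over an orbifold. A finite, flat, linearly reductive group scheme is fppf locally a semidirect product of a diagonalizable and a constant group scheme \cite[\S2]{AOV08}. So we may regard $\Gamma$ as defined over $\bar k$, and $\overline X_{\bar k}$ has an fppf covering by schemes $U$ over which $\rho$ becomes $U\times\mathrm{B}\Gamma\to U$. Over such a $U$, a coherent sheaf $\cV$ on $X$ decomposes as
\begin{equation}\label{eq:isotypic}
\cV=\bigoplus_\chi W_\chi\otimes M_\chi ,
\end{equation}
where the $W_\chi$ are the irreducible representations of $\Gamma$ and the $M_\chi$ are coherent sheaves on $U$. Complexes decompose in the same way.

\begin{lemma}\label{lem:bundle}
Let $X$ have index $d$, and assume that $d=1$ or that $k$ has characteristic zero. Then, after a sequence of smooth stacky blowups, $X$ carries a vector bundle of type $d$.
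\end{lemma}
\begin{proof}
Stacky blowups do not change the generic gerbe. Let $\cV$ be a coherent sheaf of type $d$. In characteristic zero, principalize the first non-zero Fitting ideal of $\cV$ by blowups in smooth centers. This is possible on a stack because principalization is functorial for smooth morphisms \cite[Theorem~3.35]{Kol07}. The pullback of $\cV$ modulo torsion is then locally free \cite[\S5.4]{RG71}.

Now let $d=1$. By Theorem~\ref{thm:destack}, we may assume that $X$ is a gerbe over an orbifold. Replace $\cV$ by its reflexive hull. It is then locally free on an open substack $j\colon X^\circ\to X$ whose complement has codimension at least two. We have $\cV=j_*j^*\cV$ and $\cO=j_*\cO$ for the underived pushforward. Both identities survive flat base change to $U$, and so does the perfectness of $\cV$. Hence each $M_\chi$ in \eqref{eq:isotypic} is perfect, is a line bundle on the open subset $U^\circ$ corresponding to $X^\circ$, and is the pushforward of its restriction to $U^\circ$. The line bundle $\det M_\chi$ also has the last property, and it agrees with $M_\chi$ on $U^\circ$. Thus $M_\chi\cong\det M_\chi$, and $\cV$ is locally free.
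\end{proof}

The next step is the usual passage from twisted sheaves to Brauer--Severi varieties; compare \cite{Bern09,BS21}.

\begin{proposition}\label{prop:gerbe}
Let $X$ be a connected, smooth, proper, tame stack of dimension $n$ which carries a vector bundle $\cV$ of type $d$. Then $X\preceq B$ for an orbifold $B$ of dimension $n+d-1$ whose coarse space is projective over $X_\cs$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:destack}, we may assume that there is a gerbe $\rho\colon X\to\overline X$ over an orbifold. In \eqref{eq:isotypic}, each $M_\chi$ is locally free of rank between $1$ and $d$. The algebra $\mathcal A=\rho_*\sEnd(\cV)$ is locally $\prod_\chi\sEnd(M_\chi)$. Hence its center defines a finite \'etale covering $\widehat X\to\overline X$, and $\mathcal A$ is an Azumaya algebra of degree at most $d$ on $\widehat X$. Let $B\to\widehat X$ be the associated Brauer--Severi fibration. The pullback of this Azumaya algebra to $B$ is $\sEnd(\mathcal W)$ for a vector bundle $\mathcal W$.

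Consider the functor $\Phi$ with kernel $\cV^\vee\otimes_{\mathcal A}\mathcal W$ on $X\times_{\overline X}B$. Over $U$, the stack $B$ is a disjoint union of projective bundles $\beta_\chi\colon B_\chi\to U$. On $B_\chi$ we have $\mathcal W=\beta_\chi^*M_\chi\otimes L_\chi$ for a line bundle $L_\chi$, and the kernel is $W_\chi^\vee\otimes L_\chi$. So over $U$, the functor takes $\bigoplus W_\chi\otimes G_\chi$ to the family $(\beta_\chi^*G_\chi\otimes L_\chi)_\chi$. Since $\beta_{\chi*}\cO=\cO$, the morphisms \eqref{eq:relhom} relative to $\overline X$ are isomorphisms. Hence $X\preceq B$ by Lemma~\ref{lem:linear}.

The morphism $B\to\overline X$ is smooth and projective, so the components of $B$ are orbifolds, and $B_\cs$ is projective over $X_\cs$ \cite[Lemma~2.8]{BLS16}. The components have dimension at most $n+d-1$. We multiply them by projective spaces to reach this dimension.
\end{proof}

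\subsection{The main theorems}

\begin{theorem}\label{thm:tame}
Let $X$ be a connected, smooth, proper, tame stack of dimension $n$ and index one over a field $k$. Assume that $X_\cs$ is projective, or that $k$ is perfect and $n\leq 3$. Then $X$ has a host of dimension $n+2$. If $X$ is an orbifold, the host can be chosen birational to $X_\cs\times\bP^2$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:bundle} and Proposition~\ref{prop:gerbe} reduce us to the case of an orbifold. Then Proposition~\ref{prop:orbifold} gives $X\preceq Z_{r^{-1}D}$ with $Z\to X_\cs$ projective and birational. If $X_\cs$ is projective, so is $Z$.

In the other case, Chow's lemma and resolution of threefolds \cite{CP08,CP09} give a birational morphism to $Z$ from a smooth, projective scheme. The strict transform of $D$ has dimension at most two, so it becomes smooth after further blowups in smooth centers \cite{CJS20}. By Corollary~\ref{cor:birational}, we may again assume that $Z$ is projective.

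We conclude by Corollary~\ref{cor:product} and Lemma~\ref{lem:host}.
\end{proof}

\begin{remark}\label{rem:higher}
Over any field, the same proof gives a host of dimension $n+d+1$ if $X_\cs$ is projective and $X$ carries a vector bundle of type $d$. A stack which is projective in the sense of \cite{BLS16} is a global quotient, so it has a vector bundle on which $\Gamma$ acts faithfully. A finite sum of tensor products of this bundle and its dual has type $d$ for some $d$. This recovers \cite[Theorem~6.4]{BLS16}, with a bound on the dimension.
\end{remark}

\begin{theorem}\label{thm:zero}
Let $X$ be a connected, smooth, proper Deligne--Mumford stack of dimension $n$ and index $d$ over a field of characteristic zero. Then $X$ has a host which is obtained from $\bP^{n+d+1}$ by blowups in smooth centers. In particular, an orbifold of dimension $n$ has a rational host of dimension $n+2$.
\end{theorem}
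\begin{proof}
By Lemma~\ref{lem:bundle} and Proposition~\ref{prop:gerbe}, we have $X\preceq B$ for an orbifold $B$ of dimension $n+d-1$. By Proposition~\ref{prop:orbifold}, we have $B\preceq Z_{r^{-1}D}$, where $Z$ is a smooth, proper algebraic space of the same dimension and $D$ is smooth. Now apply Corollary~\ref{cor:rational} and Lemma~\ref{lem:host}.
\end{proof}

\section{Lower bounds for the dimension}\label{sec:lower}
The examples in this section are products of an abelian variety, an orbifold line and a gerbe over the base field. The orbifold line supplies an Euler form which is far from being symmetric or antisymmetric. We show that a host of small dimension would force one of these symmetries on a large sublattice, at least modulo a prime.

\begin{theorem}\label{thm:lower}
Let $k$ be a field of characteristic zero and let $n\geq1$. Let $d$ be either $1$ or a prime such that $k$ has a central division algebra of degree $d$. Then there is a connected, smooth, projective Deligne--Mumford stack $X$ over $k$ of dimension $n$ and index $d$ such that every host $Y$ for $X$ satisfies
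\begin{enumerate}
\item $\dim Y\geq n+d+1$ if $d=1$ or $n=1$;
\item $\dim Y\geq n+d$ if $d$ is odd.
\end{enumerate}
\end{theorem}

\subsection{The examples}
Put
\[
m=n-1,\qquad h=\binom{2m}{m},\qquad r=2h+2 .
\]
Choose elliptic curves $T_1,\dots,T_m$ over $\bQ$ which, over $\bC$, have no complex multiplication and are pairwise non-isogenous. Let $T$ be their product, regarded over $k$. Let $C$ be the $r$-th root stack of $\bP^1$ at a rational point. The line bundles $L_j=\cO_C(j\cD)$, for $1\leq j\leq r$, satisfy
\begin{equation}\label{eq:Ar}
\Ext^*(L_i,L_j)=\begin{cases}k&\text{if } i\leq j,\\ 0&\text{if } i>j,\end{cases}
\end{equation}
by \eqref{eq:floor}. Let $\gamma$ be the corresponding Euler form on $\bZ^r$. Its matrix has $\gamma_{ij}=1$ for $i\leq j$ and $\gamma_{ij}=0$ otherwise.

Let $\cG=\Spec k$ if $d=1$. Otherwise let $\cG$ be the $\mu_d$-gerbe over $k$ given by a central division algebra of degree $d$. Sheaves on a product with $\cG$ are graded by their weight in $\bZ/d$. In each non-zero weight, the ranks of the vector bundles on $\cG$ are exactly the multiples of $d$. We take
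\[
X=T\times C\times\cG .
\]
A vector bundle pulled back from $\cG$ shows that the index of $X$ is at most $d$. Derived restriction to a rational point of $T\times C$ shows that a coherent sheaf of non-zero weight has rank divisible by $d$. So the index is $d$.

Let $Y$ be a host for $X$. The dg embedding is given by a kernel in $\Dpf(X\times Y)$ \cite[Corollary~4.8]{BFN10}. We may enlarge the dimension of each component of $Y$ by multiplying it with a projective space. So we assume that $Y$ has pure dimension $m+s$, and it is enough to exclude the following three cases:
\begin{equation}\label{eq:cases}
d=1,\ s=2;\qquad d\text{ an odd prime},\ s=d;\qquad d\text{ prime},\ m=0,\ s=d+1 .
\end{equation}
All data are defined over a finitely generated subfield of $k$. Full faithfulness can be tested on a generator, so it is unaffected by field extensions. Hence we may assume that $k\subset\bC$.

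Let $\cK$ be the summand of weight one of the kernel. Let
\[
E_j\in\Dpf(T\times Y\times\cG)
\]
be the pushforward of $\cK\otimes L_j$ along $C$. For $u\in\bZ^r$ put $e_u=\sum u_j[E_j]$, a class of weight one in $K_0(T\times Y\times\cG)$.

Fix a point $\Spec\bC\to\cG$. From now on, Ext groups, cohomology groups and Euler characteristics $\chi$ are taken after pulling back along this point. Then $\cK$ defines a fully faithful functor $\Psi\colon\Dpf(T_\bC\times C_\bC)\to\Dpf(Y_\bC)$, and $E_j$ is the kernel of $\Psi_j=\Psi(-\boxtimes L_j)$.

\subsection{The Euler form on the transcendental part}
Consider the Hodge structure
\[
V=H^1(T_1,\bQ)\otimes\dots\otimes H^1(T_m,\bQ)\subset H^m(T,\bQ).
\]
The Hodge group of $T$ is $\mathrm{SL}_2^m$ \cite{Ima76}. Hence $V$ is simple with endomorphism algebra $\bQ$, and the Hodge classes in $V\otimes V$ form a line. Let $\sigma\in V_\bC$ be a non-zero holomorphic $m$-form, and put $c=\int_T\bar\sigma\sigma\neq0$. For $e,e'\in K_0(T\times Y\times\cG)$ define
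\begin{align*}
e\star e'&=p_{12*}(p_{13}^*e^\vee\cdot p_{23}^*e')\in K_0(T\times T\times\cG),\\
\langle e,e'\rangle&=(-1)^mc^{-1}\int_{T\times T}\ch(e\star e')\,p_1^*\bar\sigma\,p_2^*\sigma,\\
x_a(e)&=p_{Y*}(\ch_{m+a}(e)\,p_T^*\sigma)\in H^{m+a,a}(Y).
\end{align*}
Here the $p_{ij}$ are the projections of $T\times T\times Y$, base changed to $\cG$. For reasons of type, $x_a(e)=0$ if $a<0$. The Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{eq:grr}
\langle e,e'\rangle=c^{-1}\sum_{a,b\geq0}(-1)^a\int_Y\overline{x_a(e)}\,x_b(e')\td_{s-a-b}(Y).
\end{equation}

Since $\omega_T$ is trivial, the right adjoint of $\Psi_i$ has kernel $E_i^\vee[m]$. By \eqref{eq:Ar}, its composition with $\Psi_j$ is the identity for $i\leq j$ and zero otherwise. Thus $[E_i]\star[E_j]=(-1)^m\gamma_{ij}[\cO_\Delta]$ over $\bC$, and
\begin{equation}\label{eq:euler}
\langle e_u,e_w\rangle=\gamma(u,w).
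\end{equation}

For $a+b=s$, we write $\beta_{a,b}(u,w)=c^{-1}\int_Y\overline{x_a(e_u)}\,x_b(e_w)$. We have $\bar c=(-1)^mc$, and the classes $x_a$ have degree congruent to $m$ modulo two. Therefore
\begin{equation}\label{eq:hermitian}
\overline{\beta_{a,b}(u,w)}=\beta_{b,a}(w,u).
\end{equation}

The next lemma is the point where we use more about the embedding than its effect on cohomology.

\begin{lemma}\label{lem:lattice}
The subgroup $\Lambda=\{u\in\bZ^r\mid x_0(e_u)=0\}$ is a direct summand of rank at least $r-h$.
\end{lemma}
\begin{proof}
The functor $\mathrm{id}_T\boxtimes\Psi$ is fully faithful by the K\"unneth formula, and it takes $\cO_\Delta\boxtimes L_j$ to $E_j$. So there are isomorphisms
\[
\Ext^*(E_i,E_j)\cong\Ext^*_{T\times T}(\cO_\Delta,\cO_\Delta)\otimes\Ext^*(L_i,L_j)
\]
compatible with composition. In particular, the space $\Ext^m(E_1,E_1)$ has dimension $\sum_i\binom mi\binom m{m-i}=h$. Moreover, composition with a non-zero morphism $t\colon E_1\to E_j$ is a bijection from $\Ext^m(E_j,E_j)$ to $\Ext^m(E_1,E_j)$.

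A class $\xi\in H^m(Y,\cO_Y)$ induces elements $\xi_j\in\Ext^m(E_j,E_j)$ with $\xi_j\circ t=t\circ\xi_1$. Assume that $\xi_1=0$. Then $\xi_j=0$ for all $j$. In Hodge cohomology, $\ch_i(E_j)$ is a scalar multiple of the trace of the $i$-th power of the Atiyah class, and the trace is linear over $H^*(\cO)$ (see \cite{BF03}). Hence $p_Y^*\xi\cdot\ch(E_j)=0$, and so $\xi\cdot x_0(E_j)=0$ for all $j$.

Let $\Omega\subset H^{m,0}(Y)$ be the span of the classes $x_0(E_j)$. A non-zero $\omega\in\Omega$ satisfies $\bar\omega\cdot\omega\neq0$ by the Hodge--Riemann relations. By the previous paragraph, the map $\xi\mapsto\xi_1$ is therefore injective on $\overline\Omega$. So $\dim\Omega\leq h$.

Finally, $x_0(e_u)=\varphi_u(\sigma)$, where $\varphi_u\colon V\to H^m(Y,\bQ)$ is the morphism of Hodge structures given by $\ch_m(e_u)$. Since $V$ is simple with endomorphism algebra $\bQ$, linearly independent morphisms of Hodge structures out of $V$ embed the direct sum of the corresponding copies of $V$. They thus take $\sigma$ to vectors which are linearly independent over $\bC$. Hence the torsion-free group $\bZ^r/\Lambda$ has rank at most $h$.
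\end{proof}

\begin{lemma}\label{lem:asymmetric}
Let $p$ be a prime and $\epsilon=\pm1$. Then the form $\gamma(u,w)+\epsilon\gamma(w,u)$ does not vanish identically modulo $p$ on $\Lambda$.
\end{lemma}
\begin{proof}
The matrix $\gamma-\gamma^t$ has Pfaffian $1$, since $r$ is even. The matrix $\gamma+\gamma^t$ is the sum of the identity and a matrix of rank one. So both have rank at least $r-1$ modulo $p$, and a subspace on which either of them vanishes has dimension at most $(r+1)/2$. But $\Lambda/p\Lambda$ is a subspace of dimension at least $r-h=h+2>(r+1)/2$.
\end{proof}

\begin{lemma}\label{lem:divisible}
Let $e,e'\in K_0(T\times Y\times\cG)$ be homogeneous. Then $2^m\langle e,e'\rangle$ is an integer, and it is divisible by $d$ if the weights of $e$ and $e'$ differ.
\end{lemma}
\begin{proof}
Let $\mathcal P_i$ be the Poincar\'e bundle on $T_i\times T_i$. The class $[\mathcal P_i]-[\cO]+[\cO_{(0,0)}]$ has Chern character $c_1(\mathcal P_i)\in H^1(T_i)\otimes H^1(T_i)$. Let $\Pi\in K_0(T\times T)$ be the external product of these classes, so that $\ch(\Pi)\in V\otimes V$.

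For $g\in K_0(T_\bC\times T_\bC)$, both $\chi(g\cdot\Pi)$ and $\int\ch(g)\,p_1^*\bar\sigma\,p_2^*\sigma$ depend only on the K\"unneth component of $\ch(g)$ in $V\otimes V$. This component lies on the line of Hodge classes, so the two functionals are proportional. On $[\cO_\Delta]$ they take the values $\pm2^m$ and $c$. Hence
\[
2^m\langle e,e'\rangle=\pm\chi((e\star e')\cdot\Pi).
\]
This Euler characteristic is the rank of a class on $\cG$ whose weight is the difference of the weights of $e'$ and $e$.
\end{proof}

The stack $T\times Y\times\cG$ is regular and has the resolution property, so its Grothendieck group is a $\lambda$-ring. The operations $\lambda^\ell$ and the Adams operations $\psi^\ell$ multiply weights by $\ell$, and $x_a(\psi^\ell e)=\ell^{m+a}x_a(e)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each of the cases \eqref{eq:cases} we derive a contradiction to Lemma~\ref{lem:asymmetric}. Let $u,w\in\Lambda$. Then only the terms with $a,b\geq1$ survive in \eqref{eq:grr}.

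\emph{The case $d=1$ and $s=2$.} By \eqref{eq:grr} and \eqref{eq:euler} we have $\gamma(u,w)=-\beta_{1,1}(u,w)$. This is an integer, so \eqref{eq:hermitian} gives $\gamma(u,w)=\gamma(w,u)$.

\emph{The case where $d$ is an odd prime and $s=d$.} By \eqref{eq:grr},
\[
Q(\ell',\ell)=(\ell'\ell)^{-m-1}\langle\psi^{\ell'}e_u,\psi^\ell e_w\rangle
\]
is a polynomial of total degree at most $d-2$. Its part of degree $d-2$ is
\[
\sum_{a+b=d,\ a,b\geq1}(-1)^a\beta_{a,b}(u,w)\,\ell'^{\,a-1}\ell^{b-1}.
\]
By Lemma~\ref{lem:divisible}, the values of $Q$ on $\{1,\dots,d-1\}^2$ lie in the localization $\bZ_{(d)}$, and they are divisible by $d$ if $\ell\neq\ell'$. Lagrange interpolation on this grid shows that $Q$ has coefficients in $\bZ_{(d)}$.

Consider the reduction of $Q$ modulo $d$. On each of the $d-2$ lines $\ell=\alpha\ell'$, with $\alpha\in\mathbb F_d\smallsetminus\{0,1\}$, it has $d-1$ zeros, so it vanishes identically there. It is therefore a constant multiple of the product of $d-2$ linear forms. In particular, it is homogeneous of degree $d-2$, and
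\[
\gamma(u,w)=Q(1,1)\equiv\sum_{a+b=d}(-1)^a\beta_{a,b}(u,w)\pmod d.
\]
The same holds with $u$ and $w$ interchanged. The numbers $\beta_{a,b}(u,w)$ are rational and $d$ is odd, so \eqref{eq:hermitian} gives $\gamma(w,u)\equiv-\gamma(u,w)$ modulo $d$.

\emph{The case where $d$ is prime, $m=0$ and $s=d+1$.} Now $T$ is a point, $\langle e,e'\rangle=\chi(e^\vee e')$, and $e_u$ and $e_w$ have rank zero. Put $z=e_u^\vee\cdot(1-[\omega_Y])$. This class has weight $-1$, and $\ch_0(z)=\ch_1(z)=0$. Hence
\[
R(\ell)=\ell^{-1}\chi(z\cdot\psi^\ell e_w)
\]
is a polynomial of degree at most $d-2$. By Serre duality,
\[
R(1)=\gamma(u,w)+(-1)^{d}\gamma(w,u).
\]
For $2\leq\ell\leq d-1$ the class $z\cdot\psi^\ell e_w$ has non-zero weight, so $R(\ell)\in d\,\bZ_{(d)}$.

To treat $\ell=d$, write $\psi^de_w=e_w^d+d\,\theta$. Here $\theta$ is an integral polynomial in the classes $\lambda^ie_w$, homogeneous of degree $d$ when $\lambda^i$ is given degree $i$. In particular, $\theta$ has weight zero. The Chern character of $z\cdot e_w^d$ starts in codimension at least $d+2>\dim Y$, so it vanishes. Thus $R(d)=\chi(z\cdot\theta)$, which is divisible by $d$ because $z\cdot\theta$ has weight $-1$.

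The $(d-1)$-st finite difference of $R$ is zero. This expresses $R(1)$ as an integral combination of $R(2),\dots,R(d)$. Hence $R(1)$ is divisible by $d$, which is the required contradiction.
\end{proof}

\end{document}
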